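\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\Xb}{\overline{X}}
\newcommand{\II}{\mathrm{II}}

\numberwithin{equation}{section}

\begin{document}

\title[UMBLT in an unknown medium]{Ultrasound modulated bioluminescence tomography in an unknown medium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that in dimension three and higher, ultrasound-modulated measurements of the light emitted by an unknown source determine the source together with the attenuation coefficient and the scattering kernel of the radiative transport equation. No external illumination is used, and the coefficients need not be small or known at the boundary. Uniqueness holds for every nonzero source when the unknown phase function is independent of position, and for generic sources in general. We also obtain a partial data result, reconstruction formulas and a H\"older stability estimate.
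\end{abstract}

\maketitle

\section{Introduction}

In bioluminescence imaging one seeks to locate light-emitting cells inside an organism from the light that escapes through its surface~\cite{Contag}. The light is absorbed and scattered on its way out, and the optical properties of the tissue are generally not known with any precision. The subject of this paper is whether the emitted light can reveal both the source and the medium.

Let $X\subset\R^n$, $n\ge3$, be a bounded convex domain whose boundary is smooth and has positive principal curvatures. We write $\nu$ for the outer unit normal and put $\Gamma_\pm=\{(x,\theta)\in\partial X\times\Sp:\pm\theta\cdot\nu(x)>0\}$. An isotropic source $S$, placed in a medium with attenuation coefficient $\sigma$ and scattering kernel $k$, produces a specific intensity $u(x,\theta)$ that solves the radiative transport equation (RTE)
\begin{equation}\label{RTE}
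\theta\cdot\grad u+\sigma(x)u-\int_{\Sp}k(x,\theta\cdot\theta')u(x,\theta')\,d\theta'=S(x),
\qquad u|_{\Gamma_-}=0 .
\end{equation}

If $\sigma$ and $k$ are given, then $u|_{\Gamma_+}$ is known to determine $S$ for weakly anisotropic scattering~\cite{BalTamasan}, for generic coefficients~\cite{StefanovUhlmann}, and in two dimensions for kernels with finitely many angular harmonics~\cite{BalMonard,FST}. If they are not given, uniqueness fails. Indeed, for small $c>0$ the triples
\begin{equation}\label{Gauge}
(S,\sigma,k)\qquad\text{and}\qquad\Big(S+c\int_{\Sp}u\,d\theta,\ \sigma,\ k-c\Big)
\end{equation}
produce the same $u$. Even without scattering, the joint recovery of $S$ and $\sigma$ is the difficult identification problem of emission tomography~\cite{Stefanov}. A version of that problem with single scattering data and small attenuation is treated in~\cite{CMOR}.

In ultrasound modulated bioluminescence tomography (UMBLT), the outgoing light is recorded while an acoustic wave perturbs the medium~\cite{Huynh,BalSchotland14}. Bal and Schotland~\cite{BalSchotland14} recovered the source from such data in the diffusion approximation. Bal, Chung and Schotland~\cite{BCS} did so for the RTE with continuous coefficients, and Chung, Yang and Yang~\cite{CYY} studied the case of a single optical measurement. All of these works assume that the medium is known. The assumption enters at the first step, where the data are paired with a solution of the adjoint equation. Its practical difficulty was noted in~\cite{BalSchotland14}, and Yang and Yang~\cite{YangYang} estimated the error caused by incorrect coefficients in the diffusive model. The coefficients of the RTE can be found in a separate experiment with controlled external illumination, either without ultrasound~\cite{ChoulliStefanov} or with it~\cite{ChungSchotland}. We will show that no such experiment is needed, because the measurements of~\cite{BCS} already determine the medium. We know of no earlier uniqueness theorem for UMBLT with unknown coefficients.

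We use the forward model of~\cite{BCS}. A standing acoustic wave with wave vector $q\in\R^n$, phase $\varphi\in\{0,\pi/2\}$ and amplitude $0<\e\le1/2$ multiplies each of $S$, $\sigma$ and $k$ by $1+\e\cos(q\cdot x+\varphi)$. Let $u_\e$ be the corresponding solution of \eqref{RTE}, and set
\begin{equation}
\Lambda^0=u|_{\Gamma_+},\qquad
\Lambda^\e(q,\varphi)=\frac1\e(u_\e-u)|_{\Gamma_+},\qquad
\Lambda'(q,\varphi)=\lim_{\e\to0}\Lambda^\e(q,\varphi).
\end{equation}
For a relatively open set $\Sigma\subset\partial X$, the \emph{data on $\Sigma$} are the values of $\Lambda^0$ and of all $\Lambda'(q,\varphi)$ at the points $(y,\eta)\in\Gamma_+$ with $y\in\Sigma$. Thus only the first order in $\e$ is used.

The scattering coefficient and the phase function are
\[
\sigma_s(x)=\int_{\Sp}k(x,\theta\cdot\theta')\,d\theta',\qquad p(x,\mu)=\frac{k(x,\mu)}{\sigma_s(x)} .
\]
We call a triple $(S,\sigma,k)$ \emph{admissible} if $S$ and $\sigma$ are continuous on $\Xb$, the functions $k$ and $\partial_\mu k$ are continuous on $\Xb\times[-1,1]$, and
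\begin{equation}\label{Admissible}
S\ge0,\qquad S\not\equiv0,\qquad k>0,\qquad\sigma\ge\sigma_s .
\end{equation}
These conditions say that there is some light, that the medium scatters everywhere up to its surface, and that the absorption is nonnegative. Quantities that belong to a second triple will carry a tilde.

Our first theorem concerns the usual model of tissue optics, in which $k=\sigma_s(x)p(\theta\cdot\theta')$. All four of the functions $S$, $\sigma$, $\sigma_s$ and $p$ are unknown.

\begin{theorem}\label{MainTheorem}
Let $(S,\sigma,k)$ and $(\tilde S,\tilde\sigma,\tilde k)$ be admissible triples whose phase functions do not depend on $x$. If their data agree on $\partial X$, then
\[
S=\tilde S,\qquad\sigma=\tilde\sigma,\qquad k=\tilde k .
\]
More generally, if $H$ is an open half-space and the data agree on $\partial X\cap H$, then these equalities hold for all $x\in\Xb\cap H$.
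\end{theorem}

Next we allow the phase function to depend on position. Let $Z$ be the set of points of $X$ that have a neighborhood $U$ such that $u$ is constant on $U\times\Sp$. On $Z$ the light is in exact equilibrium with the medium, and modulation there produces no signal.

\begin{theorem}\label{GeneralTheorem}
Let $(S,\sigma,k)$ and $(\tilde S,\tilde\sigma,\tilde k)$ be any admissible triples whose data agree on $\partial X$.
\begin{enumerate}
\item[(i)] We have $\sigma=\tilde\sigma$ and $u=\tilde u$ everywhere.
\item[(ii)] We have $S=\tilde S$ and $\sigma_s=\tilde\sigma_s$ on $X\setminus Z$.
\item[(iii)] We have $k(x,\cdot)=\tilde k(x,\cdot)$ at every $x$ for which $u(x,\cdot)$ is not a polynomial in $\theta$.
\item[(iv)] There is a set $\mathcal N\subset C(\Xb)$, which depends only on $(\sigma,k)$ and is a countable union of closed subspaces of infinite codimension, such that $(S,\sigma,k)=(\tilde S,\tilde\sigma,\tilde k)$ whenever $S\notin\mathcal N$.
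\end{enumerate}
\end{theorem}

By Baire's theorem, part (iv) applies to a residual set of nonnegative sources in every medium. The proof of Theorem~\ref{GeneralTheorem} consists of explicit formulas and one Radon inversion. It can be made quantitative. Let $j(x)=\int_{\Sp}\theta\,u(x,\theta)\,d\theta$ denote the flux.

\begin{theorem}\label{StabilityTheorem}
Consider two admissible triples. Suppose that for each of them $S,\sigma,k$ and $\partial_\mu k$ have $W^{1,\infty}$ norm at most $A$, that $k\ge1/A$, and that $\int_XS\ge1/A$. For $0<\e\le1/2$ let
\[
\delta=\|\Lambda^0-\tilde\Lambda^0\|_\infty+\sup_{q,\varphi}\|\Lambda^\e(q,\varphi)-\tilde\Lambda^\e(q,\varphi)\|_\infty+\e .
\]
Then
\begin{equation}\label{StabilityEst}
\|\sigma-\tilde\sigma\|_\infty+\|u-\tilde u\|_\infty+\|(S-\tilde S)j\|_\infty+\|(\sigma_s-\tilde\sigma_s)j\|_\infty\le C\delta^\gamma,
\end{equation}
where $\gamma>0$ depends only on $n$, and $C$ only on $X$ and $A$.
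\end{theorem}

All three theorems rest on the following boundary determination result, or on its proof.

\begin{theorem}\label{BoundaryTheorem}
If two admissible triples have the same data on a relatively open set $\Sigma\subset\partial X$, then $S=\tilde S$, $\sigma=\tilde\sigma$ and $k=\tilde k$ for all $x\in\Sigma$.
\end{theorem}

The idea is that $u(x,\cdot)$ has a corner along the tangential directions when $x\in\partial X$. Whatever the source may be, this corner contains enough angular frequencies to test the whole scattering kernel. Once the coefficients are known on $\partial X$, so is the light that the surface layer scatters back into $X$. Modulation of that layer then acts as an illumination of known brightness.

\begin{remark}
For a known medium, the result of~\cite{BCS} requires neither convexity nor $k>0$, includes $n=2$, and gives a Lipschitz estimate in a stronger norm on the data. Our proofs use $n\ge3$ in an essential way, and they need angularly resolved measurements. We do not know whether the exceptional set in Theorem~\ref{GeneralTheorem}(iv) can be removed when the phase function is an unknown function of position.
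\end{remark}

In Section 2 we study the forward problem and extract two internal functionals from the data. Section 3 deduces Theorems~\ref{MainTheorem} and~\ref{GeneralTheorem} from Theorem~\ref{BoundaryTheorem} and a local uniqueness result. These two ingredients are proved in Sections 4 and 5. Section 6 contains the proof of Theorem~\ref{StabilityTheorem}.

\section{Forward Problem}

Fix an admissible triple. For $x,z\in\Xb$ and $\theta\in\Sp$ let
\[
\tau_\pm(x,\theta)=\max\{t\ge0:x\pm t\theta\in\Xb\},\qquad E(x,z)=\exp\Big(-\int_{[x,z]}\sigma\Big),
\]
and let $E_+(x,\theta)=E(x,x+\tau_+(x,\theta)\theta)$. Since $X$ has a defining function with positive definite Hessian, the functions $\tau_\pm$ are H\"older continuous of order $1/2$. On $C(\Xb\times\Sp)$ define
\begin{align*}
Kf(x,\theta)&=\int_{\Sp}k(x,\theta\cdot\theta')f(x,\theta')\,d\theta',\\
Lf(x,\theta)&=\int_0^{\tau_-(x,\theta)}E(x-t\theta,x)f(x-t\theta,\theta)\,dt .
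\end{align*}
The inequality $\sigma_s\le\sigma$ gives $\|LK\|\le1-\exp(-\|\sigma\|_\infty\operatorname{diam}X)<1$. Hence
\[
G=\sum_{i\ge0}(LK)^iL
\]
is bounded, and $v=Gf$ is the unique continuous function that vanishes on $\Gamma_-$ and satisfies $\theta\cdot\grad v+\sigma v-Kv=f$ along every chord. The operators $K$, $L$ and $G$ preserve positivity. A change from polar coordinates gives
\begin{equation}\label{KL}
KLf(z,\eta)=\int_X\frac{k(z,\eta\cdot\theta)E(x,z)f(x,\theta)}{|z-x|^{n-1}}\,dx,\qquad\theta=\frac{z-x}{|z-x|}.
\end{equation}

The solution of \eqref{RTE} is $u=GS$. We put
\begin{equation}\label{QF}
Q=S+Ku,\qquad F=Q-\sigma u=\theta\cdot\grad u,
\end{equation}
so that $u=LQ$. Since $Q\ge KLS$, it follows from \eqref{KL} and \eqref{Admissible} that
\begin{equation}\label{Qpositive}
Q\ge c_0>0\quad\text{on }\Xb\times\Sp .
\end{equation}
Note also that $Kf$ has a continuous angular gradient for every continuous $f$. In particular, so does $Q$.

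If $\phi=\cos(q\cdot x+\varphi)$, then subtracting the equations for $u_\e$ and $u$ gives
\[
u_\e-u=\e\,G\big(\phi(S+Ku_\e-\sigma u_\e)\big).
\]
The functions $u_\e$ are uniformly bounded, by the above bound for $LK$ applied to the modulated medium. Therefore $u_\e-u=O(\e)$, and
\begin{equation}\label{Linearization}
\Lambda^\e(q,\varphi)=M\phi+O(\e),\qquad\text{where}\quad M\phi=G(\phi F)|_{\Gamma_+},
\end{equation}
uniformly in $q$. Linear combinations of plane waves are dense in $C(\Xb)$. Thus the data on $\Sigma$ determine $M\phi(y,\eta)$ for all $\phi\in C(\Xb)$ and $y\in\Sigma$.

\begin{lemma}\label{KernelLemma}
Let $f^*(x)=\sup_\theta|f(x,\theta)|$. Then
\[
|(KG-KL)f(z,\eta)|\le C\int_X\frac{f^*(x)}{|z-x|^{n-2}}\,dx,\qquad
|KGf(z,\eta)|\le C\int_X\frac{f^*(x)}{|z-x|^{n-1}}\,dx .
\]
\end{lemma}

\begin{proof}
We have $KG=\sum_{i=1}^{n+1}(KL)^i+KG(KL)^{n+1}$. On a bounded domain the $i$th iterate of the kernel $|z-x|^{1-n}$ is $O(|z-x|^{i-n})$ for $i<n$, at most logarithmic for $i=n$, and bounded for $i=n+1$. Since $n\ge3$, it is $O(|z-x|^{2-n})$ for $2\le i\le n+1$. By \eqref{KL}, this handles the terms of the sum. The last term is at most $C\int f^*$, because $KG$ is bounded.
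\end{proof}

For orthonormal vectors $\eta,\omega$ define
\begin{equation}\label{Tdef}
TF(x,\eta,\omega)=\int_0^\pi\kappa(x,\alpha)F(x,\eta\cos\alpha+\omega\sin\alpha)\,d\alpha,
\end{equation}
where $\kappa(x,\alpha)=k(x,\cos\alpha)\sin^{n-3}\alpha$. Our two internal functionals are
\begin{equation}\label{Functionals}
h(x,\eta)=E_+(x,\eta)F(x,\eta),\qquad J(x,\eta,\omega)=E_+(x,\eta)\,TF(x,\eta,\omega).
\end{equation}
They describe the modulated light that leaves $X$ without scattering, or after a single scattering close to $x$. To isolate them, fix a smooth radial function $\psi\ge0$ supported in the unit ball, with $\int\psi=1$. Let $\psi_{x,d}=\psi((\cdot-x)/d)$, and let $c_\psi$ be the integral of $\psi$ over a line through the origin.

\begin{prop}\label{FunctionalProp}
Let $x\in X$ and $y=x+\tau_+(x,\eta)\eta$. Then
\begin{equation}\label{Limits}
h(x,\eta)=\lim_{d\to0}\frac{M\psi_{x,d}(y,\eta)}{c_\psi d},\qquad
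J(x,\eta,\omega)=\lim_{d\to0}\frac{M\psi_{x-d\omega,d^2}(y,\eta)}{d^{n+2}} .
\end{equation}
Consequently, the data on $\Sigma$ determine $h(x,\eta)$ and $J(x,\eta,\omega)$ whenever $x\in\Xb$ and $x+\tau_+(x,\eta)\eta\in\Sigma$.
\end{prop}

The separation of the orders of scattering by their singularities follows Choulli and Stefanov~\cite{ChoulliStefanov}. The expansion of single scattering near a ballistic line was used in photoacoustics by Bal, Jollivet and Jugnon~\cite{BJJ}.

\begin{proof}
Let $\ell$ be the chord through $x$ with direction $\eta$. Write a point off the line containing $\ell$ as $x'=x''-d'\omega'$, where $x''$ is on that line, $d'>0$, and $\omega'\perp\eta$ is a unit vector. We have
\[
\int_\ell|z-x'|^{2-n}dz\le(d')^{5/2-n}\int_\ell|z-x'|^{-1/2}dz\le C(d')^{5/2-n}.
\]
Since $G=L+LKL+L(KG-KL)$, it follows from \eqref{KL} and Lemma~\ref{KernelLemma} that
\begin{equation}\label{Decomposition}
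M\phi(y,\eta)=\int_\ell\phi(z)h(z,\eta)\,dz+\int_X\phi N\,dx'+O\Big(\int_X|\phi|\,(d')^{5/2-n}dx'\Big),
\end{equation}
where
\[
N(x')=\int_\ell\frac{E(z,y)k(z,\eta\cdot\theta)E(x',z)F(x',\theta)}{|z-x'|^{n-1}}\,dz,\qquad\theta=\frac{z-x'}{|z-x'|}.
\]
Substitute $z=x''+(d'\cot\alpha)\eta$. Then $|z-x'|=d'/\sin\alpha$ and $\theta=\eta\cos\alpha+\omega'\sin\alpha$, and so
\begin{equation}\label{SingleScatter}
(d')^{n-2}N(x')=\int E(z,y)E(x',z)\kappa(z,\alpha)F(x',\eta\cos\alpha+\omega'\sin\alpha)\,d\alpha .
\end{equation}
The integral is over those $\alpha\in(0,\pi)$ for which $z\in\ell$. In particular $|N|\le C(d')^{2-n}$.

For $\phi=\psi_{x,d}$, the first term of \eqref{Decomposition} is $c_\psi d\,(h(x,\eta)+o(1))$ and the other two are $O(d^2)$. For $\phi=\psi_{x-d\omega,d^2}$, the first term vanishes and the last is $O(d^{n+5/2})$. On the support of this $\phi$ we have
\begin{equation}\label{OnSupport}
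x''=x+O(d^2),\qquad d'=d+O(d^2),\qquad\omega'=\omega+O(d).
\end{equation}
Hence \eqref{SingleScatter} tends to $J(x,\eta,\omega)$ uniformly there, by dominated convergence. Since $\int\phi=d^{2n}$, this proves \eqref{Limits}. The last assertion extends to $x\in\partial X$ by continuity.
\end{proof}

The two triples in \eqref{Gauge} have the same $h$, so the ballistic functional alone cannot separate emission from scattering.

The transform $T$ is a convolution on each great circle. Fix $x$. For a unit speed great circle $c$ in $\Sp$, an integer $m$ and a function $\Phi(\eta,\omega)$, let
\[
\Phi[c,m]=\int_0^{2\pi}\Phi(c(t),c'(t))e^{-imt}dt .
\]
We use the same notation for functions of $\eta$ alone. Since $c(t+\alpha)=c(t)\cos\alpha+c'(t)\sin\alpha$,
\begin{equation}\label{Convolution}
(TF)[c,m]=\kappa_m(x)\,F[c,m],\qquad\kappa_m(x)=\int_0^\pi\kappa(x,\alpha)e^{im\alpha}d\alpha .
\end{equation}
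The functions $e^{im\alpha}$ with $m$ even form an orthogonal basis of $L^2(0,\pi)$, and so do those with $m$ odd. Thus the numbers $\kappa_m(x)$ of either parity determine $k(x,\cdot)$. Moreover,
\begin{equation}\label{SigmaS}
\sigma_s(x)=|\mathbb S^{n-2}|\int_0^\pi\kappa(x,\alpha)\sin\alpha\,d\alpha=|\mathbb S^{n-2}|\operatorname{Im}\kappa_1(x).
\end{equation}

Although $F$ changes sign in general, a modulation near the surface yields a positive scattered field at any prescribed point.

\begin{lemma}\label{IlluminationLemma}
For every $z_0\in\Xb$ there is a real $\phi\in C(\Xb)$, vanishing near $z_0$, such that $KG(\phi F)(z_0,\eta)>0$ for all $\eta\in\Sp$.
\end{lemma}

\begin{proof}
Fix $x_0\in\partial X$ with $x_0\ne z_0$, and let $0<r<|z_0-x_0|/2$. If $\theta\cdot\nu(x_0)\le0$, then $u(x_0,\theta)=0$, and so $F(x_0,\theta)\ge c_0$. By convexity and uniform continuity, there is a neighborhood $V\subset B(x_0,r/2)$ of $x_0$ such that
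\[
F\Big(x,\frac{z-x}{|z-x|}\Big)\ge\frac{c_0}2\qquad\text{for }x\in V\cap\Xb,\quad z\in\Xb\setminus B(x_0,r).
\]
Take $\phi\ge0$ supported in $V$ with $\int_X\phi=1$, and let $g=KL(\phi F)$. By \eqref{KL},
\[
g\ge c_1>0\ \text{ outside }B(x_0,r),\qquad\int_{X\cap B(x_0,r)}g^*\,dz\le Cr,
\]
with $c_1$ and $C$ independent of $r$. Let $g_-=\max(-g,0)$. Then $KG(\phi F)=g+KGg\ge g-KGg_-$. By Lemma~\ref{KernelLemma}, the right side is at least $c_1-Cr$ at $z_0$. It remains to take $r$ small.
\end{proof}

\section{Inverse Problem}

In this section we assume Theorem~\ref{BoundaryTheorem}. We begin with the attenuation.

\begin{lemma}\label{AttenuationLemma}
If two admissible triples have the same data on $\Sigma=\partial X\cap H$, where $H$ is an open half-space, then $\sigma=\tilde\sigma$ on $\Xb\cap H$.
\end{lemma}

\begin{proof}
For $x\in\Sigma$, the function $u(x,\cdot)$ is given by $\Lambda^0$ in the outgoing directions and is zero in the others. By Theorem~\ref{BoundaryTheorem}, the data therefore determine $Q(x,\cdot)$. If $(x,\theta)\in\Gamma_-$, then $F(x,\theta)=Q(x,\theta)>0$, and so
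\begin{equation}\label{Xray}
\int_0^{\tau_+(x,\theta)}\sigma(x+t\theta)\,dt=\log\frac{Q(x,\theta)}{h(x,\theta)} .
\end{equation}
By Proposition~\ref{FunctionalProp}, the right side is known for each chord with both ends in $\Sigma$. Every point of $X\cap H$ lies in a two-dimensional plane contained in $H$, and all chords in such a plane are of this kind. Inverting the Radon transform in the plane gives $\sigma$.
\end{proof}

The next result is proved in Section 5.

\begin{prop}\label{LocalProp}
Let $\sigma$ and $K$ belong to an admissible triple. Let $B$ be a closed ball, let $z_0\in\Xb\cap\partial B$, and let $U$ be an open neighborhood of $z_0$. Let $v(x,\theta)$, $f(x)$ and $W(x,\theta)$ be real and continuous for $x\in\Xb$, where $W$ has a continuous angular gradient and $W(z_0,\cdot)>0$. Suppose that
\begin{equation}\label{LocalEq}
\theta\cdot\grad v+\sigma v-Kv=fW\qquad\text{for }x\in X\cap U,
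\end{equation}
that $v=0$ for $x\in\partial X\cap U$, and that $v$ and $f$ vanish for $x\in(\Xb\cap U)\setminus B$. Then $v$ and $f$ vanish for all $x$ near $z_0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
The first assertion is the case $H\supset\Xb$ of the second. We may assume that $H$ meets $\Xb$, so that $\Sigma=\partial X\cap H$ is not empty. Theorem~\ref{BoundaryTheorem} gives $p=\tilde p$, and Lemma~\ref{AttenuationLemma} gives $\sigma=\tilde\sigma$ in $\Xb\cap H$. Write $K=\sigma_sP$ and $\tilde K=\tilde\sigma_sP$, and let $\mathcal L=\theta\cdot\grad+\tilde\sigma-\tilde K$.

Suppose that the set
\[
Y=\{x\in\Xb\cap H:\ S(x)\ne\tilde S(x)\ \text{or}\ \sigma_s(x)\ne\tilde\sigma_s(x)\}
\]
contains a point $x_1$. Choose the origin so that $H=\{x\cdot e>0\}$, with $|e|=1$. Since $|x+Re|^2=R^2+2R\,x\cdot e+|x|^2$, we can take $R$ so large that every $x\in\Xb$ with $|x+Re|\ge|x_1+Re|$ lies in $H$. Let $B$ be the smallest closed ball with center $-Re$ that contains $Y$, and pick $z_0\in\overline Y\cap\partial B$. Then $z_0\in H$ and $\Xb\setminus B\subset H$, and the two triples agree on $\Xb\setminus B$.

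We will use the following observation twice. If $v$ is continuous, vanishes over $\Sigma$, and satisfies $\mathcal Lv=0$ over $X\setminus B$, then $v=0$ over $\Xb\setminus B$. Indeed, otherwise the spatial support of $v$ has a point outside $B$ that is farthest from $-Re$. Apply Proposition~\ref{LocalProp} at that point, with the concentric ball through it and with $f=0$, $W=1$. It shows that $v$ vanishes nearby, which is a contradiction.

The function $v_0=u-\tilde u$ vanishes over $\Sigma$, and over $X\cap H$ it satisfies
\begin{equation}\label{v0}
\mathcal Lv_0=S-\tilde S+(\sigma_s-\tilde\sigma_s)Pu .
\end{equation}
By the observation, $v_0=0$ outside $B$. By \eqref{QF}, it follows that $F=\tilde F$ outside $B$.

Now take $\phi$ from Lemma~\ref{IlluminationLemma}, and let $w=G(\phi F)$ and $\tilde w=\tilde G(\phi\tilde F)$. The function $v_1=w-\tilde w$ vanishes over $\Sigma$, because $M\phi=\tilde M\phi$ there. Over $X\cap H$ it satisfies
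\begin{equation}
\mathcal Lv_1=(\sigma_s-\tilde\sigma_s)Pw+\phi(F-\tilde F).
\end{equation}
The right side vanishes outside $B$, and hence so does $v_1$. Near $z_0$ we have $\phi=0$, and $Pw(z_0,\cdot)>0$. Proposition~\ref{LocalProp} with $W=Pw$ now shows that $\sigma_s=\tilde\sigma_s$ near $z_0$. Thus \eqref{v0} reduces to $\mathcal Lv_0=S-\tilde S$ near $z_0$, and the same proposition with $W=1$ gives $S=\tilde S$ near $z_0$. This contradicts $z_0\in\overline Y$, so $Y$ is empty.
\end{proof}

\begin{remark}
The hypothesis on the phase functions was used only to obtain $p=\tilde p$ in $H$. The same proof therefore recovers $S$, $\sigma$ and $\sigma_s$, for every nonzero source, when $p(x,\mu)$ depends on $x$ but is known.
\end{remark}

For general kernels we divide in \eqref{Convolution}. The next lemma tells us when this is possible. Let $P_l$ be the Gegenbauer polynomial of degree $l$ and index $\lambda=(n-2)/2$, normalized by $P_l(1)=1$. For a function $f$ on $\Sp$, we denote by $f^{(l)}$ its spherical harmonic component of degree $l$.

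\begin{lemma}\label{CircleLemma}
Let $f\in C(\Sp)$ be real, with $f^{(l)}\neq0$. If $|m|\le l$ and $l-m$ is even, then $f[c,m]\ne0$ for some great circle $c$.
\end{lemma}

\begin{proof}
Give the sphere and the set of unit speed great circles their invariant probability measures. By the Funk--Hecke formula,
\[
\int f(c(t+\alpha))f(c(t))\,dc=\sum_{i\ge0}P_i(\cos\alpha)\|f^{(i)}\|_{L^2}^2 .
\]
Therefore
\[
\int|f[c,m]|^2dc=2\pi\sum_{i'\ge0}\|f^{(i')}\|_{L^2}^2\int_0^{2\pi}P_{i'}(\cos\alpha)e^{-im\alpha}d\alpha .
\]
The generating function $(1-se^{i\alpha})^{-\lambda}(1-se^{-i\alpha})^{-\lambda}$, with $\lambda>0$, shows that $P_l(\cos\alpha)$ is a combination of $e^{il\alpha},e^{i(l-2)\alpha},\dots,e^{-il\alpha}$ with strictly positive coefficients. Thus all terms of the last sum are nonnegative, and the term of degree $l$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GeneralTheorem}]
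By Lemma~\ref{AttenuationLemma}, the data determine $\sigma$ and hence $E_+$. They then determine
\begin{equation}\label{Recover}
F=\frac h{E_+},\qquad TF=\frac J{E_+},\qquad u(x,\theta)=\int_0^{\tau_-(x,\theta)}F(x-t\theta,\theta)\,dt .
\end{equation}
This proves (i). Let a bar denote the mean over $\Sp$. Averaging \eqref{QF} gives
\begin{equation}\label{SourceFormula}
S=\bar F+(\sigma-\sigma_s)\bar u,
\end{equation}
so $S$ is determined wherever $\sigma_s$ is.

On harmonics of degree $l$, the operator $K$ acts as multiplication by
\[
k_l(x)=\int_{\Sp}k(x,\theta\cdot\theta')P_l(\theta\cdot\theta')\,d\theta' .
\]
Since $k>0$, we have $k_l<\sigma_s\le\sigma$ for $l\ge1$. By \eqref{QF},
\begin{equation}\label{Harmonics}
F^{(l)}=-(\sigma-k_l)u^{(l)},\qquad l\ge1 .
\end{equation}
Suppose that $u^{(l)}(x,\cdot)\ne0$ for some $l\ge1$. Then $F^{(l)}(x,\cdot)\neq0$. By Lemma~\ref{CircleLemma} and \eqref{Convolution}, for each $|m|\le l$ with $l-m$ even we can choose a circle $c$ for which
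\begin{equation}\label{KappaFormula}
\kappa_m(x)=\frac{(TF)[c,m]}{F[c,m]} .
\end{equation}
If $u(x,\cdot)$ is not a polynomial, this gives $\kappa_m(x)$ for all even $m$ or for all odd $m$. This proves (iii).

If $u(x,\cdot)$ is not an even function, then \eqref{KappaFormula} gives $\kappa_1(x)$. Hence $\sigma_s(x)$ and $S(x)$ are determined, by \eqref{SigmaS} and \eqref{SourceFormula}. Suppose instead that $u(x,\cdot)$ is even for all $x$ in some ball. On that ball $F=S+Ku-\sigma u$ is even, while $F=\theta\cdot\grad u$ is odd. Hence $F=0$ there. By \eqref{Harmonics}, $u$ is independent of $\theta$ on the ball, and then $\theta\cdot\grad u=0$ shows that it is constant. Thus each point of $X\setminus Z$ is a limit of points where $u$ is not even, and (ii) follows by continuity.

To prove (iv), fix $x\in X$ and consider the operator $\mathcal R_x:C(\Xb)\to C(\Sp)$ given by
\[
\mathcal R_xf=Gf(x,\cdot)=Lf(x,\cdot)+GKLf(x,\cdot).
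\]
The second term is compact, since the kernel in \eqref{KL} is weakly singular and continuous off the diagonal. The first term is surjective. To see this, take a nonzero bump function $\chi\ge0$ supported in $(0,\operatorname{dist}(x,\partial X))$. Given $g\in C(\Sp)$, the function
\[
f(x-t\theta)=\chi(t)g(\theta)\Big/\int\chi(s)E(x-s\theta,x)\,ds
\]
satisfies $Lf(x,\cdot)=g$. A surjection onto $C(\Sp)$ is not compact, so $\mathcal R_x$ has infinite rank. It follows that the closed subspace
\[
\mathcal N_{x,l}=\{f\in C(\Xb):\mathcal R_xf\text{ is a polynomial of degree at most }l\}
\]
has infinite codimension. Let $\mathcal N$ be the union of these subspaces over all $l$ and all $x$ in a countable dense subset of $X$. If $S\notin\mathcal N$, then $k=\tilde k$ by (iii) and continuity, and $S=\tilde S$ by \eqref{SourceFormula}.
\end{proof}

Where the flux is nonzero, there is a simpler formula for $\sigma_s$ and thus for the source. Multiply \eqref{Tdef} by $\omega$ and integrate over all orthonormal pairs $(\eta,\omega)$. For fixed $\alpha$, the substitution $\theta=\eta\cos\alpha+\omega\sin\alpha$, $\theta'=-\eta\sin\alpha+\omega\cos\alpha$ preserves the measure. We have $\omega=\theta\sin\alpha+\theta'\cos\alpha$, and the term containing $\theta'$ integrates to zero. Using \eqref{SigmaS} and \eqref{Harmonics}, we find that
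\begin{equation}\label{FluxFormula}
\iint\omega\,TF\,d\omega\,d\eta=\sigma_s\int_{\Sp}\theta F\,d\theta,\qquad\int_{\Sp}\theta F\,d\theta=-(\sigma-k_1)j .
\end{equation}

\section{Boundary Determination}

Here we prove Theorem~\ref{BoundaryTheorem}. Fix $x_0\in\Sigma$ and let $\nu=\nu(x_0)$. If $\theta$ is nearly tangent, then both ends of the chord through $x_0$ with direction $\theta$ lie in $\Sigma$. Hence $h$ and $J$ are known along this chord. Let $\II(e)>0$ be the normal curvature of $\partial X$ at $x_0$ in the unit tangent direction $e$, and let $\theta^\top$ be the normalized tangential part of $\theta$. Writing $\partial X$ as a graph over its tangent plane, we obtain
\begin{equation}\label{ShortChord}
\tau_\pm(x_0,\theta)=\frac{2\max(\mp\theta\cdot\nu,0)}{\II(\theta^\top)}+O(|\theta\cdot\nu|^2)\qquad\text{as }\theta\cdot\nu\to0 .
\end{equation}

\begin{lemma}\label{SigmaBoundary}
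Let $\tau=\tau_-(x_0,\theta)$. As $\theta\cdot\nu\to0^+$,
\begin{equation}\label{uBoundary}
u(x_0,\theta)=\tau\,(Q(x_0,\theta)+o(1))
\end{equation}
and
\begin{equation}\label{SigmaFormula}
\frac{2}{\tau\,u(x_0,\theta)}\Big(u(x_0,\theta)-\int_0^\tau h(x_0-t\theta,\theta)\,dt\Big)\longrightarrow\sigma(x_0).
\end{equation}
\end{lemma}

\begin{proof}
Parametrize the chord by the distance $t\in[0,\tau]$ from its entry point. Since $u=LQ$, we have $u(t)=t\,(Q(x_0,\theta)+o(1))$, which gives \eqref{uBoundary}. Along the chord $h=E_+u'$ and $E_+'=\sigma E_+$, while $u(0)=0$ and $E_+(\tau)=1$. An integration by parts gives
\[
u(\tau)-\int_0^\tau h\,dt=\int_0^\tau\sigma E_+u\,dt=\frac{\tau^2}2\big(\sigma(x_0)Q(x_0,\theta)+o(1)\big).
\]
Now \eqref{SigmaFormula} follows from \eqref{uBoundary} and \eqref{Qpositive}.
\end{proof}

To find the kernel we use great circles that are slightly tilted out of the tangent space. Since $n\ge3$, we may choose orthonormal tangent vectors $e_1,e_2$. Let $e(s)=e_1\cos s+e_2\sin s$ and
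\[
c_{\beta,s}(t)=e(s)\cos t+\big(e'(s)\cos\beta+\nu\sin\beta\big)\sin t .
\]
This is a unit speed great circle, and
\begin{equation}\label{Tilt}
c_{\beta,s}(t)=e(s+t)+\beta\nu\sin t+O(\beta^2).
\end{equation}
For $\beta>0$ define the averaged second difference
\[
\Delta_{\beta,m}\Phi=\int_0^{2\pi}\big(\Phi[c_{\beta,s},m]+\Phi[c_{-\beta,s},m]-2\Phi[c_{0,s},m]\big)\,ds .
\]
Functions to which $\Delta_{\beta,m}$ is applied are always evaluated at $x=x_0$.

\begin{lemma}\label{CornerLemma}
As $\beta\to0$, uniformly over even integers $m$,
\begin{equation}\label{Corner}
\Delta_{\beta,m}F=\frac{b\,\beta}{m^2-1}+o(\beta),\qquad b=8\sigma(x_0)\int_0^{2\pi}\frac{Q(x_0,e(s))}{\II(e(s))}\,ds>0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $F=Q-\sigma u$. Since $Q(x_0,\cdot)$ is continuously differentiable, $\Delta_{\beta,m}Q=o(\beta)$. By \eqref{ShortChord}, \eqref{uBoundary} and \eqref{Tilt},
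\[
u(x_0,c_{\beta,s}(t))+u(x_0,c_{-\beta,s}(t))=2\beta|\sin t|\,\frac{Q(x_0,e(s+t))}{\II(e(s+t))}+o(\beta)
\]
uniformly in $s$ and $t$, while $u(x_0,c_{0,s}(t))=0$. After integration in $s$, the only remaining dependence on $t$ in the main term is through $|\sin t|$. For even $m$,
\[
\int_0^{2\pi}|\sin t|\,e^{-imt}dt=\frac4{1-m^2},
\]
which gives the expansion. Finally $b>0$, by \eqref{Qpositive} and because $\sigma\ge\sigma_s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BoundaryTheorem}]
By Lemma~\ref{SigmaBoundary}, the data determine $\sigma(x_0)$, and with it the function $E_0(\theta)=\exp(-\sigma(x_0)\tau_+(x_0,\theta))$. On the circles that occur in $\Delta_{\beta,m}$ we have $\tau_+=O(\beta)$. Since $\sigma$ is continuous, $E_+/E_0=1+o(\beta)$ on these circles. Hence
\[
\Delta_{\beta,m}(h/E_0)=\Delta_{\beta,m}F+o(\beta),\qquad
\Delta_{\beta,m}(J/E_0)=\kappa_m(x_0)\Delta_{\beta,m}F+o(\beta),
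\]
where we have used \eqref{Convolution}. By Lemma~\ref{CornerLemma},
\begin{equation}
\kappa_m(x_0)=\lim_{\beta\to0}\frac{\Delta_{\beta,m}(J/E_0)}{\Delta_{\beta,m}(h/E_0)}\qquad\text{for all even }m .
\end{equation}
These numbers determine $k(x_0,\cdot)$. Since $u(x_0,\cdot)$ is known, so is $Ku(x_0,\cdot)$. For a tangent direction $\theta$ we have $E_+(x_0,\theta)=1$ and $u(x_0,\theta)=0$. Therefore
\begin{equation}\label{SBoundary}
S(x_0)=h(x_0,\theta)-Ku(x_0,\theta)
\end{equation}
is determined as well.
\end{proof}

\section{Local Uniqueness}

We now prove Proposition~\ref{LocalProp} by slicing a small cap of the ball into discs. For weighted ray transforms without scattering, injectivity on small sets is due to Markoe and Quinto~\cite{MarkoeQuinto}; see Uhlmann and Vasy~\cite{UhlmannVasy} for the removal of successive convex caps. Here scattering couples the slices, and $\sigma$ is only continuous.

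We first need a planar estimate. Its proof borrows the complexified directions of Novikov~\cite{Novikov} and the one-sided angular Fourier series of Arbuzov, Bukhgeim and Kazantsev~\cite{ABK}. In the lemma, $\theta=(\cos t,\sin t)$ with $t\in\R/2\pi\mathbb Z$, and $\|\cdot\|$ is the $L^2$ norm for the measure $dz\,dt/2\pi$.

\begin{lemma}\label{PlanarLemma}
Let $D\subset\R^2$ be a disc of radius $r$, and let $\sigma\in L^\infty(D)$ satisfy $4r\|\sigma\|_\infty\le1$. Let $v(z,t)$, $R(z,t)$ and $f(z)$ be real $L^2$ functions that vanish for $z\notin D$, with $\partial_tR\in L^2$. If
\[
\theta\cdot\grad v+\sigma v=f+R
\]
in the sense of distributions over all of $\R^2$, then $\|f\|\le C(\|R\|+\|\partial_tR\|)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $v=\sum_lv_l(z)e^{ilt}$, and let $\Pi_m$ be the projection onto the modes $l\ge m$. We claim that
\begin{equation}\label{Tail}
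\|\Pi_mv\|\le2r\|\Pi_{m+1}(\theta\cdot\grad v)\| .
\end{equation}
By mollification in $z$, which enlarges $r$ by an arbitrarily small amount, it is enough to prove this when $v$ is smooth in $z$. Identify $\R^2$ with $\mathbb C$, and for $a>0$ let
\[
\mathcal D_a=e^{a+it}\partial_z+e^{-a-it}\partial_{\bar z} .
\]
Then $\mathcal D_av\to\theta\cdot\grad v$ in $L^2$ as $a\to0$. For fixed $t$, introduce coordinates by $ze^{-it}=s+iy$. In these coordinates $\mathcal D_a=\cosh a\,\partial_s-i\sinh a\,\partial_y$, which has the fundamental solution
\[
\Phi_a(z,t)=\frac1{2\pi(s\sinh a-iy\cosh a)}=\frac1{\pi(e^{a+it}\bar z-e^{-a-it}z)}=\sum_{l\ge0}\frac{e^{-(2l+1)(a+it)}z^l}{\pi\bar z^{\,l+1}} .
\]
Thus $v=\Phi_a*\mathcal D_av$, with convolution in $z$. The series contains only modes of order $-1$ and lower, so
\[
\Pi_mv=\Pi_m\big(\Phi_a*\Pi_{m+1}\mathcal D_av\big).
\]
For fixed $t$ and $s\ne0$, the Fourier transform of $\Phi_a$ in $y$ has modulus at most $1/\cosh a\le1$. Hence, for $g$ supported in $D$,
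\[
\|(\Phi_a*g)(s,\cdot)\|_{L^2_y}\le\int\|g(s',\cdot)\|_{L^2_y}\,ds'\le\sqrt{2r}\,\|g\|_{L^2(D)} .
\]
So convolution with $\Phi_a(\cdot,t)$ has norm at most $2r$ on $L^2(D)$, for every $t$ and $a$. Letting $a\to0$ proves \eqref{Tail}.

For $m\ge0$ we have $\Pi_{m+1}(\theta\cdot\grad v)=\Pi_{m+1}R-\sigma\Pi_{m+1}v$. The term with $\sigma$ can be absorbed into the left side of \eqref{Tail}, and we obtain $\|\Pi_mv\|\le4r\|\Pi_{m+1}R\|$. Square this inequality, multiply by $2m+1$ and sum over $m\ge0$. The result is
\[
\sum_{l\ge0}(l+1)^2\|v_l\|^2\le16r^2\sum_{l\ge1}l^2\|R_l\|^2 .
\]
Since $v$ is real, it follows that $\sum_{l\in\mathbb Z}\|v_l\|\le Cr\|\partial_tR\|$. Also $\sum_l\|R_l\|\le C(\|R\|+\|\partial_tR\|)$.

Now take the Fourier transform of the equation in $z$. By the last two bounds, all terms are continuous in $(\xi,t)$. For each $\xi$ we may thus choose $t$ with $\theta\cdot\xi=0$, which gives
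\[
|\hat f(\xi)|\le\sum_l\big(|\hat R_l(\xi)|+|\widehat{\sigma v_l}(\xi)|\big).
\]
The lemma follows from Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{LocalProp}]
Extend $v$, $f$, $\sigma$ and $k$ by zero outside $\Xb$, and extend $W$ by $W(z_0,\cdot)$. Since $v$ vanishes over $\partial X\cap U$, equation \eqref{LocalEq} holds in integrated form along every segment in $U$.

Choose coordinates in which $z_0=0$ and $B\subset\{x_n\le0\}$. Given a small $r>0$ with $\overline{B(0,r)}\subset U$, choose $r'>0$ so that the half-space $\Omega=\{x_n>-r'\}$ satisfies $B\cap\Omega\subset B(0,r)$. We regard $v$ and $f$ as functions over $\Omega$ that vanish outside the cap $B\cap\Omega$. Then \eqref{LocalEq} holds throughout $\Omega$. Below, $C$ is independent of $r$.

Consider the two-dimensional planes in $\Omega$ that are parallel to the $(x_1,x_2)$-plane. Since $n\ge3$, they cover $\Omega$. Let $\|g\|_\Omega$ be the supremum of the $L^2$ norms of $g$ over these planes. The quantities
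\[
a_f=\|f\|_\Omega,\qquad a_v=\sup_{\theta\in\Sp}\|v(\cdot,\theta)\|_\Omega
\]
are finite. By Minkowski's inequality and the bounds on $k$ and $\partial_\mu k$,
\begin{equation}\label{KvBound}
\|Kv(\cdot,\theta)\|_\Omega+\|\grad_\theta Kv(\cdot,\theta)\|_\Omega\le Ca_v .
\end{equation}

Given $\theta$, let $\theta'$ be one of $\pm\theta$ with $\theta'_n\ge0$. For $x$ in the cap, the segment from $x$ to $x+2r\theta'$ stays in $\Omega$ and ends outside the cap. Hence
\[
|v(x,\theta)|\le\int_0^{2r}|fW+Kv-\sigma v|(x+s\theta',\theta)\,ds .
\]
Translation by $s\theta'$ maps each of our planes to another one. Therefore
\begin{equation}\label{FirstIneq}
a_v\le Cr(a_f+a_v).
\end{equation}

Next restrict \eqref{LocalEq} to one of the planes, with $\theta=(\cos t,\sin t,0,\dots,0)$, and divide by $W_0=W(z_0,\theta)$. This gives
\[
(\theta\cdot\grad+\sigma)\frac v{W_0}=f+R,\qquad R=\Big(\frac W{W_0}-1\Big)f+\frac{Kv}{W_0}.
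\]
The function $W/W_0-1$ and its derivative in $t$ tend to zero as $x\to z_0$, uniformly in $t$. By \eqref{KvBound}, it follows that $\|R\|+\|\partial_tR\|\le o(1)a_f+Ca_v$ as $r\to0$. Applying Lemma~\ref{PlanarLemma} and taking the supremum over the planes, we find that
\begin{equation}\label{SecondIneq}
a_f\le o(1)a_f+Ca_v .
\end{equation}
For small $r$, inequalities \eqref{FirstIneq} and \eqref{SecondIneq} force $a_f=a_v=0$. By continuity, $v$ and $f$ vanish near $z_0$.
\end{proof}

\section{Stability}

In this section we follow the reconstruction with error bounds. Constants depend only on $X$ and $A$. In particular, this is true of $c_0$ in \eqref{Qpositive} and of a lower bound for $b$ in \eqref{Corner}.

\begin{lemma}\label{HolderLemma}
Under the hypotheses of Theorem~\ref{StabilityTheorem}, the functions $Q,u,F,h$ and $J$ are bounded in $C^{1/2}$, and the error term in \eqref{Corner} is $O(\beta^{3/2})$.
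\end{lemma}

\begin{proof}
Since $u$ is bounded, $Q=S+Ku$ has an angular gradient that is bounded and Lipschitz in $\theta$. Write $Ku=KLQ$ in the form \eqref{KL}. The integrand is $O(|z-x|^{1-n})$, and its gradient in $z$ is $O(|z-x|^{-n})$. Splitting the integral at $|z-x|=2|z-z'|$ gives
\[
|Ku(z,\eta)-Ku(z',\eta)|\le C|z-z'|\big(1+\big|\log|z-z'|\big|\big).
\]
Thus $Q$ is bounded in $C^{1/2}$. Since $\tau_\pm\in C^{1/2}$, the same holds for $u=LQ$ and $E_+$, and hence for $F$, $h$ and $J$. In the proof of Lemma~\ref{CornerLemma} we now have $\Delta_{\beta,m}Q=O(\beta^2)$, and the term $o(1)$ in \eqref{uBoundary} is $O(\beta^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{StabilityTheorem}]
The left side of \eqref{StabilityEst} is bounded, so we may assume that $\delta$ is small.

We first estimate the internal functionals. The $L^1$ norm of the Fourier transform of $\psi_{x,d}$ is independent of $x$ and $d$. By \eqref{Linearization},
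\[
\|M\psi_{x,d}-\tilde M\psi_{x,d}\|_\infty\le C\delta\qquad\text{for all }x\text{ and }d .
\]
If $\operatorname{dist}(x,\partial X)\ge3d^{1/2}$, then both quotients in \eqref{Limits} differ from their limits by $O(d^{1/2})$. For $h$ this follows from Lemma~\ref{HolderLemma} and \eqref{Decomposition}. For $J$, the angles with $\sin\alpha<d^{1/2}$ contribute $O(d^{1/2})$ to \eqref{SingleScatter} and to \eqref{Tdef}. For the other angles $|z-x|\le2d^{1/2}$, and we use \eqref{OnSupport}, the Lipschitz bounds on $\sigma$ and $k$, and the H\"older bound on $F$. Every point of $\Xb$ is within $Cd^{1/2}$ of such an $x$. By Lemma~\ref{HolderLemma},
\[
\|h-\tilde h\|_\infty+\|J-\tilde J\|_\infty\le C(\delta d^{-n-2}+d^{1/4}).
\]
Take $d=\delta^{1/(n+3)}$ and set $\beta=d^{1/12}$. Then
\begin{equation}\label{FunctionalError}
\|\Lambda^0-\tilde\Lambda^0\|_\infty+\|h-\tilde h\|_\infty+\|J-\tilde J\|_\infty\le C\beta^3 .
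\end{equation}

Next fix $x_0\in\partial X$, and let $\rho=E_+/\tilde E_+$. On a chord of length $\beta$ that ends at $x_0$, we have $\rho'=(\sigma-\tilde\sigma)\rho$ and $\rho u'=h/\tilde E_+=\tilde u'+O(\beta^3)$. An integration by parts gives
\[
\int_0^\beta(\sigma-\tilde\sigma)\rho u\,dt=u(\beta)-\tilde u(\beta)+O(\beta^3)=O(\beta^3).
\]
Since $u(t)\ge t/C$ and $\sigma-\tilde\sigma$ is Lipschitz, it follows that $|\sigma(x_0)-\tilde\sigma(x_0)|\le C\beta$. Hence $\rho(x_0,\cdot)=1+O(\beta^2)$ on the circles that occur in $\Delta_{\beta,m}$. By \eqref{FunctionalError}, both $F-\tilde F$ and $TF-\tilde T\tilde F$ are $O(\beta^2)$ on these circles. Then \eqref{Convolution} shows that
\[
(\kappa_m-\tilde\kappa_m)\Delta_{\beta,m}F=O(\beta^2).
\]
By Lemmas~\ref{CornerLemma} and~\ref{HolderLemma}, and since the $\kappa_m$ are uniformly bounded, we obtain for even $m$
\[
|\kappa_m(x_0)-\tilde\kappa_m(x_0)|\le C(1+m^2)\beta^{1/2}.
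\]
An integration by parts in $\alpha$ also bounds the left side by $C/|m|$. Using the first bound for $|m|\le\beta^{-1/6}$ and the second for larger $|m|$, we find that
\[
\|\kappa(x_0,\cdot)-\tilde\kappa(x_0,\cdot)\|_{L^2(0,\pi)}\le C\beta^{1/12}.
\]
Therefore $|Ku-\tilde K\tilde u|\le C\beta^{1/12}$ over $\partial X$. By \eqref{SBoundary}, the same bound holds there for $S-\tilde S$, and so for $Q-\tilde Q$.

Finally we pass to the interior. Both $Q$ and $h$ are bounded below on $\Gamma_-$. By \eqref{Xray}, the integral of $\sigma-\tilde\sigma$ over every chord is $O(\beta^{1/12})$. Integrating first along lines orthogonal to the frequency, we see that the Fourier transform of $(\sigma-\tilde\sigma)1_X$ is $O(\beta^{1/12})$ uniformly. Test against $\lambda^{-n}\psi_{x,\lambda}$, with $B(x,\lambda)\subset X$, and use the Lipschitz bound. For small $\lambda$ this gives
\[
\|\sigma-\tilde\sigma\|_\infty\le C(\lambda+\lambda^{-n}\beta^{1/12}).
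\]
With $\lambda^{n+1}=\beta^{1/12}$, the right side is $C\delta^\gamma$, where $\gamma=1/(144(n+1)(n+3))$. By \eqref{Recover} and \eqref{FunctionalError}, the differences $F-\tilde F$, $TF-\tilde T\tilde F$ and $u-\tilde u$ are then $O(\delta^\gamma)$. Since
\[
\sigma-k_1\ge\int_{\Sp}k(x,\theta\cdot\theta')(1-\theta\cdot\theta')\,d\theta'\ge\frac{|\Sp|}A,
\]
formula \eqref{FluxFormula} gives $\|(\sigma_s-\tilde\sigma_s)j\|_\infty\le C\delta^\gamma$. The estimate for $(S-\tilde S)j$ now follows from \eqref{SourceFormula}.
\end{proof}

\end{document}
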